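# The planar Turán number of long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum number of edges in an n-vertex planar graph with no cycle of length k, exactly, for all sufficiently large k and all n large in terms of k. Previously the number of edges missing from a triangulation was known only up to a constant factor. The main tool is an exact bound on the length of a longest path between two adjacent vertices of a planar triangulation.

## 1. Introduction

Let ex_P(n,H) be the maximum number of edges in an n-vertex planar graph with no subgraph H. Let θ_k be the cycle C_k with a chord that cuts off a triangle, and put α = log₂3.

Sharp bounds on ex_P(n,C_k) are known for k ≤ 7 [4, 5, 6, 14]; for k = 8 see [1]. For general k, after the constructions in [3, 9], the best known bounds are

$$3n-6-\frac{6\cdot 3^{\alpha}\,n}{k^{\alpha}}\le \mathrm{ex}_P(n,C_k)\le \mathrm{ex}_P(n,\theta_k)\le 3n-6-\frac{n}{4k^{\alpha}} .$$

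The lower bound (k ≥ 7, n large) is due to Győri, Varga and Zhu [7]. The upper bound (k ≥ 4, n ≥ k^α) is due to Shi, Walsh and Yu [13], whose structural theorem was later extended by Li [11]. The two constants differ by a factor of more than 136.

Define

$$q(2)=1,\qquad q(3)=2,\qquad q(m)=2q(\lfloor m/2\rfloor)+q(\lceil m/2\rceil)\quad(m\ge4).$$

**Theorem 1.** There is a constant k₀ such that the following holds for k ≥ k₀. Put ℓ = ⌊(k−1)/2⌋, ℓ′ = ⌈(k−1)/2⌉, Q = q(ℓ) and Q′ = q(ℓ′). Then for all n ≥ 3Q²,

$$\mathrm{ex}_P(n,C_k)=\mathrm{ex}_P(n,\theta_k)=3n-6-\left\lceil\frac{n-2-Q'}{Q}\right\rceil .$$

This is also the maximum number of edges in an n-vertex planar graph of circumference less than k. Moreover, ex_P(n,θ_k) ≤ 3n − 3 − n/Q for every n ≥ 2.

We will see that q(m) ≤ 2(m/3)^α, with equality when m = 3·2^i. So for large k and n, the constant 1/4 of [13] can be replaced by 6^α/2 ≈ 8.557, and by no larger constant. Theorem 1 also disproves, for all large k, the conjecture of Cranston, Lidický, Liu and Shantanam [3] that their construction is extremal (Section 8).

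Our k₀ is very large and we have not optimised it. Some restriction is needed, since the formula fails for k = 7 by [6, 14]. For every k ≥ 4, Section 8 improves the constant 1/4 to 2/3.

The function q comes from the following theorem, which is also new.

**Theorem 2.** Let m ≥ 2. The maximum order of a planar triangulation having an edge xy such that every x–y path has length at most m is q(m) + 2.

The order of magnitude in Theorem 2 is due to Moon and Moser [12] and Chen and Yu [2].

**Conventions.** Graphs are simple and plane graphs are drawn on the sphere. The triangle counts as a triangulation with two faces. We write |G| for the order of G and circ(G) for its circumference, and we put d(G) = 3|G| − 6 − e(G). Besides textbook facts on connectivity and planarity, Theorems 1 and 2 use only the following results.

* Every triangulation without separating triangles is Hamiltonian (Whitney [15]).
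* For every edge st of a 2-connected graph, the vertices can be ordered from s to t so that each other vertex has an earlier and a later neighbour (*st-numbering* [10]).

## 2. Numerical preliminaries

Let A(0) = 0, A(1) = 1 and A(m) = 2A(⌊m/2⌋) + A(⌈m/2⌉). This is the classical count of odd entries in the first m rows of Pascal's triangle. Both A and q are strictly increasing. Induction on i gives, for 0 ≤ r ≤ 2^i and j ∈ {2,3},

$$A(2^i+r)=3^i+2A(r),\qquad q(j2^i+r)=(j-1)3^i+A(r).\tag{1}$$

For m ≥ 2 we have

$$A(m)\le m^\alpha,\quad A(m)\le 3q(m),\quad \frac{m^\alpha}{9}\le q(m)\le 2\Big(\frac m3\Big)^{\alpha},\quad q(m+1)-q(m)\le m.\tag{2}$$

The bound m^α/9 ≤ q(m) follows from (1). The others follow by induction from the recurrences, using (u+v)^α ≥ u^α + 2v^α for u ≥ v ≥ 0.

For real s ≥ 0, let σ(s) be the least integer m ≥ 0 with A(m) ≥ s.

**Lemma 3.**

(a) σ(s) + σ(t) ≥ σ(s + t + min{s,t}).

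(b) If F > 0, F/4 ≤ s ≤ 3F/4 and λ ≥ σ(s) + σ(F−s), then 2q(λ) ≥ F.

*Proof.* It suffices to prove

$$A(u+v)\ge A(u)+2A(v)\quad(0\le v\le u),\tag{3}$$

$$2q(u+v)\ge A(u)+A(v)\quad(1\le v\le u\le 2v).\tag{4}$$

Indeed, (3) gives (a). For (b) we may assume s ≤ F−s ≤ 3s. Then σ(F−s) ≤ 2σ(s), since A(2v) = 3A(v), so (4) applies.

We use induction on u+v. Write u⁻ = ⌊u/2⌋ and u⁺ = ⌈u/2⌉. In the general step we add three smaller instances:

* (u⁻,v⁻), (u⁻,v⁻) and (u⁺,v⁺), if u and v are not both odd;
* (u⁻,v⁻), (u⁺,v⁻) and (u⁻,v⁺), if both are odd.

This proves (3), since the cases v = 0 and u = v are immediate.

For (4), the case v = 1 is immediate. For v ≥ 2 the smaller instances satisfy the hypothesis, up to order, unless v = 2t+1 and u ∈ {4t+1, 4t+2}. In these two cases, induction gives

$$2q(6t+2)\ge 3\big(A(2t)+A(t+1)\big)\ge 10A(t)+2A(t+1)=A(4t+1)+A(2t+1),$$

$$2q(6t+3)\ge 2\big(A(2t)+A(t+1)\big)+A(2t+1)+A(t+1)=A(4t+2)+A(2t+1).\qquad∎$$

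We use (a) constantly. It says that the σ-values of the two largest of three numbers add up to at least σ of the sum of all three. In particular, σ is subadditive.

## 3. The construction

To *stack* in a triangular face is to add a vertex adjacent to its three corners. We construct triangulations T₂ ⊂ T₃ ⊂ ⋯ containing an edge xy, each obtained from the previous one by stackings. They satisfy |T_m| = q(m)+2, and every x–y path in T_m has length at most m.

Let T₂ = K₃ and T₃ = K₄. For m ≥ 2:

* obtain T_{2m} from T_m by stacking in each of its 2q(m) faces, as in [12];
* obtain T_{2m+1} from T_{m+1} by stacking, for each face f of T_m, in one face of T_{m+1} contained in f.

The orders are correct. Also T₄ arises from T₃, and T_{2m+2} from T_{2m+1}, by stackings. The graph T_{2m+1} arises from T_m with at least one stacking in every face. Performing the first stacking in each face before all others shows that it arises from a copy of T_{2m}.

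Now consider an x–y path in T_{2m} or T_{2m+1}. Its vertices in T_m, taken in order, form an x–y path of T_m. They therefore cut it into at most m segments, each lying in one face of T_m. Each segment contains at most one newly added vertex. Deleting the new vertices from the sequence leaves an x–y path of T_m or T_{m+1}, respectively. So the length is at most 2m or 2m+1, respectively. This proves the lower bound in Theorem 2.

For m ≥ 3 we also have circ(T_m) ≤ 2m−1. Suppose Z is a cycle of length at least 2m. Two disjoint paths from {x,y} to Z yield an x–y path longer than m, unless |Z| = 2m and x,y are antipodal on Z. In that case, 3-connectivity gives a path between the interiors of the two arcs. This yields two x–y paths of total length greater than 2m, a contradiction.

For Theorem 1 we glue along an edge, following [7]. Let r = ⌈(n−2−Q′)/Q⌉. Take T_{ℓ′} and r copies of T_ℓ, and identify their edges xy. Undo stackings in the last copy until n vertices remain. The resulting graph is planar and has 3n−6−r edges. Each cycle lies in at most two of the pieces, so it has length at most max{2ℓ′−1, ℓ+ℓ′} = k−1. This proves the lower bound in Theorem 1.

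## 4. A weighted path lemma

The idea of weighting vertices and discarding the lightest of three parts is due to Chen and Yu [2]. We need a version for the function σ.

**Lemma 4.** Let G be a 3-connected planar graph with a triangle xyz such that I = V(G)∖{x,y,z} induces a connected graph. Let w: I → [0,∞). Define the value of a path to be the sum of σ(w(v)) over its internal vertices. Then G−z has an x–y path, other than the edge xy, of value at least σ(w(I)).

*Proof.* Use induction on |I|, and put w(x) = 0. A *state* consists of a connected set D containing x but not y or z, and a vertex p of H = G−D−z, such that:

* either H = {y}, or H is 2-connected or an edge and p ≠ y;
* some x–p path in D∪{p}, other than the edge xy, has value at least σ(w(D)).

It suffices to find a state with H = {y}.

*A first state.* The graph G−x−z is connected and y is not a cutvertex of it. Let H be its block containing y. Each component E of G−x−z−H is adjacent to x, to z, and to exactly one vertex p of H, and p ≠ y. There is at most one such component, since two would give a K_{3,3} minor with sides {E₁,E₂,y} and {x,z,H−y}.

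If there is none, take D = {x} and any neighbour p ∈ I of x. Otherwise, complete {x,p,z} to a triangle in G[E∪{x,p,z}]. The result is 3-connected, and it is planar because it arises by contracting H. By induction, ({x}∪E, p) is a state.

*Enlarging a state with H ≠ {y}.* If y is a cutvertex of H−p, let H′ = {y}. Otherwise let H′ be the block of H−p containing y. Call the components of H−p−H′ *ears*. Each ear E is adjacent to p, to the connected set O = D∪{z}, and to exactly one vertex p_E of H′. Moreover p_E ≠ y unless H′ = {y}.

There are at most two ears, since three would form a K_{3,3} minor with p, O and H′. If there are two, they are not both adjacent to z, since otherwise {E₁,E₂,D} and {p,z,H′} would form one.

For an ear E, take G[E∪O∪{p,p_E}], contract O to a vertex o, and complete {o,p,p_E} to a triangle. This graph is planar, since it arises from G by contracting O and H−p−E. It is also 3-connected. Indeed, suppose a set S of at most two vertices separates part of E from the triangle. If o ∉ S, this contradicts the 3-connectivity of G. If o ∈ S, it contradicts the 2-connectivity of H.

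By induction there are a p–p_E path and an o–p path through E, each of value at least σ(w(E)). If E is not adjacent to z, the second extends through D to an x–p path.

Let D′ consist of D, p and the ears, so that G−D′−z = H′.

* If there is no ear, extend the old path to a neighbour of p in H′, different from y if H′ ≠ {y}.
* If there is one ear E, extend it through E to p_E.
* If there are two ears, with E₁ not adjacent to z, we can collect the values of any two of D, E₁, E₂. For the pair E₁, E₂, go from x through D and E₁ to p, and then through E₂. Choose the two heaviest.

In each case the path passes through p, and Lemma 3(a) shows that its value is at least σ(w(D′)). So we have a larger state. ∎

**Corollary 5.** Let xy be an edge of a 3-connected planar graph G, and let λ be the length of a longest x–y path. Then |G| ≤ (3/2)q(λ) + d(G) + 3.

*Proof.* The graph G has at least 2|G|−4−2d(G) triangular faces. In one face at xy, add a vertex z adjacent to all vertices of that face. Stack a vertex of weight 1 in every other triangular face of G, and give the remaining vertices weight 0. Apply Lemma 4 and shortcut the stacked vertices. This gives A(λ) ≥ 2|G|−5−2d(G). Now use (2). ∎

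## 5. Paths in triangulations

Let T be a triangulation whose faces have nonnegative weights w, of total F. A *route* is a path in which some edges are assigned incident faces, with no face assigned twice. The route *uses* these faces, and its *value* is the sum of σ(w(f)) over them. If all weights are 1, the length of a route is at least its value.

**Lemma 6.** Let f₀ = xyz be a face, and put R = F − w(f₀).

(a) Some x–y route avoiding z and f₀ has value at least σ(R).

(b) For any face f ≠ f₀ of weight 0, some x–y route avoiding z and f₀ uses f and has value at least σ(R/2).

*Proof.* For (a), stack a vertex in each face other than f₀, give it the weight of that face, give the old vertices weight 0, and apply Lemma 4.

For (b), change w(f) to 3^j, where 2^j exceeds the total value of all the other faces. The route from (a) must use f. If its other faces have value r, then (1) gives 3^j + 2A(r) ≥ 3^j + R. ∎

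To *collapse* one side of a triangle is to replace it by a single face of the same total weight. By Lemma 6(a), every route in the collapsed triangulation lifts to a route in T with the same ends and at least the same value. The lifted route still uses all the other faces that were used.

### Patches

A *patch* is a set U of vertices such that T[U] is 2-connected or an edge, and T−U is nonempty and connected. Let w(U) be the total weight of the faces with at least two vertices in U.

The graph T−U lies in one face of T[U], whose boundary we call the boundary of U. Faces of T with exactly two vertices in U are *outer faces* of U. Joining a new vertex o to the boundary of U turns T[U] into a triangulation. Its faces correspond to the faces counted by w(U). This gives the following routes in T[U], using only those faces.

* **(P1)** If st is a boundary edge with outer face f₀, some s–t route avoiding f₀ has value at least σ(w(U)−w(f₀)).
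* **(P2)** Alternatively, we can require this route to use a given face f ≠ f₀ of weight 0 counted by w(U), and obtain value at least σ((w(U)−w(f₀))/2).
* **(P3)** For any two boundary vertices s and t, some s–t route has value at least σ(w(U)/2).

The first two are Lemma 6. For (P3), split o into adjacent vertices o₁, o₂ with common neighbours s and t, and give the two new faces weight 0. Lemma 6(b) gives an o₁–t route that avoids o₂ and uses the face o₁o₂s. Its first edge must be o₁s; delete that edge.

**Lemma 7.** Any two distinct edges of T lie on a cycle whose other edges can be assigned faces, as in a route, with value at least σ(F/2).

*Proof.* If the edges share a vertex v, apply (P3) to V(T)∖{v}.

Otherwise, label them xy and ab so that there are disjoint x–a and y–b paths. Choose disjoint sets V₁ ⊇ {x,a} and V₂ ⊇ {y,b}, with maximal union, such that every vertex of V₁ lies on an x–a path in T[V₁] and every vertex of V₂ lies on a y–b path in T[V₂].

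These sets cover V(T). Otherwise a component of the remainder would have three neighbours, two of them in the same V_i, and we could add a path through it to V_i.

The blocks of each T[V_i] form a chain. Each block is a patch, and its entry and exit vertices are on its boundary. Every face of T has at least two vertices in exactly one of these blocks. Concatenate the routes given by (P3) and use subadditivity. ∎

### Reductions

Fix an edge xy. A *pocket* is a side of a separating triangle that does not contain xy in its interior.

**Lemma 8.** Suppose T has a pocket, and no two pockets have disjoint interiors. Let Π be a maximal pocket and let t be the weight outside Π. Then there are an edge ab of the triangle bounding Π and a number κ ∈ [0,t] with the following property.

Let T₁ consist of Π and one further face of weight κ. Then every a–b route in T₁ of value r yields an x–y route in T of value at least r + σ((t−κ)/2) that uses the same faces of Π.

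*Proof.* Let T₀ arise by collapsing Π to a face Δ. The edge xy is not on Δ, since otherwise both sides would be pockets. Also T₀ has no separating triangle, since a pocket of such a triangle would either properly contain Π or have interior disjoint from Π.

The three faces of T₀ adjacent to Δ are distinct, so one of them, say K, does not contain xy. Write Δ = abc and K = acv, and put κ = w(K).

Contract ac to a vertex a*. We obtain a triangulation whose faces are those of T₀ other than Δ and K. Apply Lemma 7 in it to the edges xy, a*b, and again to the edges xy, a*v. In each case delete the second edge from the cycle and lift to T₀. We obtain routes R and R′ starting at b and v, respectively. Each of them:

* contains xy, with no face assigned to that edge;
* ends at one of a, c and avoids the other;
* uses neither Δ nor K, and has value at least σ((t−κ)/2).

Name a and c so that R ends at a.

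Now let ρ be an a–b route in T₁. If ρ is the edge ab assigned the new face, replace it by acb and assign that face to ac. We form a cycle as follows.

* If ρ does not use the new face, take ρ∪R.
* If ρ uses it on ac, take ρ∪R and assign K to ac.
* If ρ uses it on cb, take (ρ−b)∪R′. Add the edge from v to whichever of a, c is missed by R′, and assign K to this edge.

Deleting xy from the cycle gives the required route. ∎

Suppose next that T has at least four vertices and no separating triangle. Let W = xyc be the lighter of the two faces at xy. Let X be the other face at xc, and let Y = ycv be the other face at yc. Part (b) below is essentially the canonical 4-ordering of Kant and He [8].

**Lemma 9.**

(a) Suppose w(X) ≤ min{w(W), w(Y)}. Contract xc to x, and give Y the weight w(W)+w(X)+w(Y). Then every x–y route in the new triangulation lifts to an x–y route in T of at least the same value, which uses all the faces previously used.

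(b) There is an ordering v₁ = x, v₂ = c, …, v_{n−1} = v, v_n = y of V(T) such that U_i = {v₁,…,v_i} and its complement are patches for 2 ≤ i ≤ n−2.

*Proof.* (a) Lift the first edge xu to xu or xcu, consistently with its assigned face. If Y is not used, this suffices. If Y is used, then by Lemma 3(a) it suffices to use W as well. If the lifted path passes through c, assign W to xc. Otherwise Y is assigned to the last edge vy. Replace that edge by vcy, and assign Y to vc and W to cy.

(b) Start with U = {x,c}. Its complement is a patch, since T is K₄ or is 4-connected. Suppose that U and its complement U′ are patches, with v,y ∈ U′ and |U′| ≥ 3. The boundary cycle Z of U′ contains the edge vy.

Choose a shortest subpath P of Z−vy that has length at least 2 and has adjacent ends s,t. No internal vertex of P is an end of a chord of Z.

Suppose each internal vertex of P has only one neighbour in U. Then all outer faces along P share a vertex u ∈ U. The triangle stu separates the interior of P from U∖{u}, which is impossible.

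So some internal vertex of P has two neighbours in U. Moving it to U keeps both sets patches. Repeat until U′ = {v,y}. ∎

With this ordering, let L_i be the set of faces other than W with at least two vertices in U_i. Let R_i be the set of faces other than Y with at least two vertices outside U_i. These sets partition the faces other than W and Y.

Go from x to c in U_i by (P1), then along cv using Y, and then from v to y in the complement by (P1). This route has value at least

$$\sigma(w(L_i))+\sigma(w(Y))+\sigma(w(R_i)).\tag{5}$$

Note that L₂ = {X} and that R_{n−2} is a single face at vy. For i ≥ 3, the set L_i∖L_{i−1} consists of two faces. They are the outer faces at the two boundary edges of U_i incident with v_i. The same description holds with the complement of U_{i−1} in place of U_i.

### The two inductions

**Proposition 10.** For any face f of weight 0, some x–y route uses f and has value at least σ(F).

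*Proof.* Use induction on |T|. If f = xyz, assign f to xz and continue from z to y by Lemma 6(a). So assume that f does not contain xy. If some pocket does not contain f, collapse it and use induction.

Suppose a pocket exists and all pockets contain f. Apply Lemma 8, and let s = F−t be the weight of Π.

* If s ≤ t, replace Π by a face of weight 0 and apply induction to that face. Then pass through Π by Lemma 6(b). The value is at least σ(t) + σ(s/2) ≥ σ(F).
* If s > t, apply induction to T₁. Lemma 8 gives value at least σ(s+κ) + σ((t−κ)/2) ≥ σ(F).

It remains to treat T without separating triangles.

If f ∈ {X,Y}, assume f = Y by symmetry. Assign the heavier of W and X to xc, assign f to cv, and finish by (P1) with value at least σ(w(R₂)). The other face at xy belongs to R₂, so w(R₂) ≥ w(W). Hence the total value is at least σ(F).

Otherwise, assume w(X) ≤ w(Y) by symmetry. If w(X) ≤ w(W), use Lemma 9(a) and induction. So assume w(W) < w(X) ≤ w(Y).

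Put F* = F − w(W) − w(Y). Since F* ≥ w(X), we have σ(F*) + σ(w(Y)) ≥ σ(F). It therefore suffices to find a route of the form (5) whose first and last parts together use f and have value at least σ(F*).

If R_{n−2} = {f}, take i = n−2 and assign f to vy. Otherwise L_i∖L_{i−1} = {f,g} for some i ≥ 3. Put P = w(L_{i−1}) and S = w(R_i), so that F* = P + w(g) + S. Assume P ≤ S; the other case is symmetric, using the partition given by U_{i−1}. In the complement of U_i we collect σ(S) by (P1).

* If w(g) ≥ P, follow the boundary of U_i from x to c through v_i, using f and g. We obtain σ(w(g)) + σ(S) ≥ σ(F*).
* If w(g) < P, use (P2) in U_i. We obtain σ((P+w(g))/2) + σ(S) ≥ σ(F*). ∎

**Proposition 11.** If F > 0 and every face has weight at most 3F/4, then some x–y route has value at least σ(s) + σ(F−s) for some s ∈ [F/4, F/2].

*Proof.* Use induction on |T|. By symmetry, any s ∈ [F/4, 3F/4] will do.

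If a face or pocket has weight s in this range, collapse it if necessary. Apply Proposition 10 to this face with its weight temporarily set to 0. This gives the result. So assume that all faces have weight less than F/4. If a pocket has weight less than F/4, collapse it and use induction. So assume that all pockets have weight greater than 3F/4.

If a pocket exists, Lemma 8 applies with t < F/4. The total weight F₁ = F−t+κ of T₁ exceeds 3F/4, so induction applies to T₁. It gives some u ∈ [F₁/4, F₁/2]. Since (t−κ)/2 < F/8 < u, we obtain a route of value at least

$$\sigma((t-\kappa)/2)+\sigma(u)+\sigma(F_1-u)\ \ge\ \sigma(u+t-\kappa)+\sigma(F_1-u).$$

Here F₁−u ∈ [F/4, 3F/4], as required.

Finally, suppose that there is no separating triangle. By symmetry, Lemma 9(a) and induction, we may assume w(W) < w(X) ≤ w(Y). Put s_i = w(L_i) + w(W) + w(Y). Since X ∈ L_i, the value (5) is at least σ(s_i) + σ(F−s_i). The sequence s_i starts below 3F/4, ends above 3F/4, and has increments less than F/2. So one of its terms lies in [F/4, 3F/4]. ∎

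*Proof of Theorem 2.* Give every face weight 1. Proposition 11 and Lemma 3(b) give 2q(m) ≥ 2|T|−4. Section 3 shows that this is sharp. ∎

We also need a slightly better bound for cycles. Fix ε = 2⁻¹².

**Lemma 12.** Every triangulation T with at least four vertices satisfies q(circ(T)) ≥ (1+ε)(|T|−2).

*Proof.* Give every face weight 1, so that F = 2|T|−4.

Suppose first that a triangle has a side with t faces, where εF ≤ t ≤ F/2. Join two of its corners on this side by Lemma 6(a). Join the same corners on the other side by Proposition 11, with the first side replaced by a face of weight 0. Then

$$\mathrm{circ}(T)\ge\sigma(t)+\sigma(u)+\sigma(F-t-u),\qquad (F-t)/4\le u\le (F-t)/2.$$

All three arguments are at least εF. Apply Lemma 3(a) to the first two terms if t < F/3, and to the last two otherwise. With F′ = (1+ε)F, we get circ(T) ≥ σ(s) + σ(F′−s) for some s ∈ [F/3, 3F/4]. Lemma 3(b) finishes this case.

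Otherwise every triangle has a side with fewer than εF faces. These sides are nested or internally disjoint, since triangles do not cross. Collapse the maximal ones. The result has no separating triangle, so it is Hamiltonian. One side of a Hamilton cycle is a triangulated polygon O of weight at least F/2, in which every face has weight less than εF.

Put β = 1/α. Let φ(u) = u^β for 0 ≤ u ≤ 3 and φ(u) = (u+1)/2 for u ≥ 3. If u₁ ≥ u₂ ≥ u₃ ≥ 0 and u₃ ≤ 1, then

$$\varphi(u_1)+\varphi(u_2)\ge\varphi(u_1+u_2+u_3).\tag{6}$$

When the sum is at most 3, this follows from u₁^β + u₂^β ≥ (u₁+2u₂)^β. Otherwise u₁ > 1, and it follows from φ(u₁) ≥ (u₁+1)/2 and φ(u₂) ≥ (u₂+u₃)/2.

We claim that if the part of O on one side of an edge has weight uεF, then it contains a route between the ends of that edge of value at least (εF)^β φ(u). A nonempty part consists of one triangle and two smaller, possibly empty, parts. A route can collect any two of these three. Since σ(s) ≥ s^β, the claim follows by induction from (6).

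Applying the claim to a boundary edge of O gives circ(T) ≥ (εF)^β/(4ε) ≥ 4F^β. By (2), q(circ(T)) ≥ F. ∎

## 6. Discs

A *disc* in a 2-connected plane graph consists of a cycle, its boundary, together with everything on one side of it. A disc is 2-connected. The *defect* of a face of length j is j−3. The defect of a disc is the sum of the defects of its faces. The defects of all faces of G add up to d(G).

Call a path *eared* if it contains two edges of a triangular face. The next lemma extends an argument of [13].

**Lemma 13.** Let Δ be a disc of defect at most m with boundary Z, and let x,y be distinct vertices of Z. One x–y arc of Z can be transformed into the other through x–y paths in Δ, by moving across one face at a time and using each face once.

Consequently, if xy is an edge of Z, then Δ has an eared x–y path of length j for all but at most 2m integers j ∈ [2, |Z|−1].

*Proof.* If Δ is not a face, a path through its interior splits it into two discs. Apply induction to these in turn. If the path has both ends on the initial arc, first treat the disc that it cuts off from that arc. If it has both ends on the final arc, treat the corresponding disc last. Otherwise treat the disc containing x first.

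For the second statement, go from Z−xy to xy. For each j, some move passes from length at least j to length less than j. If this move is across a triangle, it starts from an eared path of length j. A move across a face of defect i ≥ 1 changes the length by at most i+1 ≤ 2i. ∎

**Lemma 14.** Let m ≥ 1 and k ≥ 35m². Every θ_k-free disc of defect at most m has circumference less than k+4m.

*Proof.* Suppose not, and choose a minimal subdisc whose boundary Z has length at least k+4m. By minimality, the first move in Lemma 13 shows that |Z| ≤ k+5m. Also by minimality, every triangular face of the subdisc with an edge on Z has all three vertices on Z.

Suppose an inner chord splits Z into two arcs, each of length at least 4m+2. Then there are at least 4m+1 ways to write k = j₁+j₂ with each j_i between 2 and the length of the ith arc. By Lemma 13, one of them is realised by eared paths on the two sides of the chord. This gives θ_k.

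So every inner chord has a *short arc*, of length at most 5m. Short arcs are nested or edge-disjoint.

At most 4m edges of Z lie on nontriangular faces of the subdisc. Every other edge of Z lies on an inscribed triangle, and hence in the short arc of one of the other two sides of that triangle. So there are at least k/(5m) ≥ 7m maximal short arcs. At least 6m of them, together with their chords, bound discs of defect 0.

Using Lemma 13, shorten |Z|−k ≤ 5m of these arcs by one each. Replace one further arc by an eared path of the same length. This gives θ_k, a contradiction. ∎

**Lemma 15.** Let m ≥ 1 and M = m(m+4). Let G be a 2-connected plane graph with d = d(G) > M. Call a face *long* if its defect exceeds m. The other faces can be partitioned into discs of defect at most M, so that all but at most 18d/m of these discs have every boundary edge on a long face.

*Proof.* We first partition all faces into *parts* that are connected in the dual. Each long face is a part. Delete the long faces from the dual, and consider the remaining components.

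A component of defect less than m is one part, called *plain*. In a component of defect D ≥ m, take a rooted spanning tree and repeatedly cut off a lowest rooted subtree of defect at least m. Degrees are at most m+3. Counting the final remainder, this gives at most 2D/m parts, each of defect at most M.

Call the parts that are not plain *special*. Their number h is at most 2d/m.

Let J₀ be the subgraph formed by the edges between distinct parts. It is nonempty and bridgeless, and its faces are the parts. At most h of its blocks contain the boundary of a long face. Every edge of any other block has special parts on both sides. So the union of those other blocks has at most h faces, and hence fewer than h blocks. Thus J₀ has at most 2h blocks.

Fix an st-numbering of G with st ∈ E(J₀). For each block of J₀ in turn, add a decreasing path from its first vertex (unless this is s) and an increasing path from its last vertex (unless this is t). Stop each path when it first returns to the current subgraph. Let J be the result.

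The graph J is 2-connected. Indeed, delete a vertex v. From any vertex u ≠ s earlier than v, we can reach a still earlier vertex, either within a block of J₀ or along an added path. So u is connected to s. Similarly, every vertex later than v is connected to t, and st is an edge.

Thus the faces of J are discs, each contained in a part. We added at most 4h paths, so at most 8h faces of J are not parts. Hence all but at most 9h faces of J are plain parts, and plain parts border only long faces. ∎

## 7. The upper bound

Fix η = ε/81, m = ⌈3000/η⌉ and M = m(m+4). Throughout this section, k is large in terms of these absolute constants. By (2) and the identity q(2ℓ) = 3Q,

$$q(\ell+O(1))=(1+o(1))Q,\qquad q(k+O(1))=(3+o(1))Q.\tag{7}$$

**Proposition 16.** Let G be a connected θ_k-free planar graph with n ≥ 2 vertices, and let d = d(G). Then at least one of the following holds:

$$\text{(A)}\quad n\le (Q-1)(d+3-\varepsilon),\qquad\qquad \text{(B)}\quad n\le Qd+Q'+2 .$$

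Each of (A) and (B) implies

$$n\le Q(d+3-\varepsilon).\tag{8}$$

Proposition 16 completes the proof of Theorem 1. Adding bridges creates no θ_k, so we may assume that G is connected. If n ≥ 3Q², then (A) gives Qd ≥ n + n/(Q−1) − 3Q ≥ n. So (B) holds in either case, and (B) is the required bound on d. The last assertion of Theorem 1 follows from (8).

*Proof of Proposition 16.* Let G be a counterexample with the fewest vertices. Since (A) fails, n ≥ 4.

**Step 1: G is 2-connected.** Suppose G is the union of two smaller connected graphs G₁ and G₂ sharing one vertex. Then d+3 = (d(G₁)+3) + (d(G₂)+3). If both satisfy (A), so does G. If one satisfies (B), then (8) for the other gives (B) for G. So G is 2-connected. Fix an embedding.

**Step 2: lobes.** A *lobe* of a 2-connected graph is the vertex set X of a component left after deleting a 2-cut {x,y}. We call x and y its *ends*. Its *cost* c(X) is 3|X| minus the number of edges meeting X.

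Let H_X be the graph induced by X∪{x,y}, with xy added if absent. It is planar and 2-connected, and d(H_X) = c(X)−1. In particular c(X) ≥ 1.

The graph G−X is connected and d(G−X) = d−c(X). Hence every lobe of G satisfies

$$|X|>(Q-1)\,c(X),\tag{9}$$

since otherwise G would inherit (A) or (B) from G−X.

We need the following fact, valid in any 2-connected graph.

> (∗) If X is an inclusion-minimal lobe with |X| ≥ 2, then H_X is 3-connected, and no other minimal lobe meets V(H_X).

A 2-cut of H_X would cut off a smaller lobe, which proves the first claim. For the second, let Y be a minimal lobe meeting V(H_X). The graph contains a subdivision of H_X, so deleting the ends of Y cannot separate two remaining vertices of H_X. Thus V(H_X) ⊆ V(H_Y). Then |Y| ≥ 2, and equality holds by symmetry. The ends of either lobe are exactly the vertices of this set with a neighbour outside it. So X = Y.

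Call a minimal lobe *tight* if it has cost 1 and exactly Q vertices. For every pair of ends with more than two tight lobes, delete all but two of them. Let G° be the resulting graph. It is 2-connected, and it has a lobe if G does. It violates (B), since each deletion lowers n by Q and d by 1.

By (∗), applied to the retained tight lobes, no minimal lobe of G° contains an end of a deleted lobe. So the minimal lobes of G° are minimal lobes of G with the same costs. In particular they satisfy (9).

**Step 3: lobes in a disc.** Let Δ be a disc of G° of defect at most M. Let X₁,…,X_s, with s ≥ 2, be distinct minimal lobes of G° all of whose incident edges lie in Δ. We claim:

1. Each X_i has cost 1 and at most Q′ vertices, and all but at most one are tight.
2. Their ends form a set S of at most three vertices. If |S| = 3, we can write S = {x,y,z} so that the edge xz is the only x–z path in Δ−y.

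Let λ_i be the length of a longest path between the ends of X_i through X_i. If c(X_i) = 1, then H_{X_i} is a triangulation. Theorem 2 and (9) give q(λ_i) ≥ |X_i| ≥ Q, so λ_i ≥ ℓ.

If c(X_i) ≥ 2, Corollary 5 and (9) give

$$(Q-1)c(X_i)<|X_i|\le \tfrac32 q(\lambda_i)+c(X_i).$$

Then q(λ_i) > (4/3)(Q−2), so λ_i ≥ ℓ+4M+2 by (7).

Take any two disjoint, possibly trivial, paths in Δ linking the ends of X₁ to the ends of X₂. They exist by Menger's theorem, and they avoid X₁∪X₂. Let μ be their total length. By Lemma 14,

$$\lambda_1+\lambda_2+\mu<k+4M.$$

Hence both costs are 1.

Suppose λ₁+λ₂+μ ≥ k. Then j = k−λ₂−μ satisfies 3 ≤ j ≤ λ₁. Lemma 13, applied in the triangulation H_{X₁}, gives an eared path of length j between the ends of X₁. Since j ≥ 3, neither the path nor the triangle witnessing that it is eared uses the edge between those ends. This gives θ_k in G. Therefore

$$\lambda_1+\lambda_2+\mu\le k-1=\ell+\ell'\le 2\ell+1 .$$

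The same holds for any two of the lobes. This proves claim 1, and it shows that μ ≤ 1 for every choice of linking paths.

It follows that any two pairs of ends intersect. If distinct pairs {x,y} and {y,z} occur, then xz is an edge and is the only x–z path in Δ−y. A further pair {y,u} would give edges xu and uz, which is impossible. So the only other possible pair is {x,z}. This proves claim 2.

**Step 4: every disc of G° of defect at most M has at most 80Q vertices.** By Step 3, such a disc has at most 3·2+1 = 7 minimal lobes in its interior. Choose a vertex in each. For each chosen vertex that is still interior, split the disc containing it along a path through that vertex. We obtain at most eight discs, none with a lobe in its interior.

Let Δ′ be one of them. Joining a new vertex z to its boundary gives a 3-connected planar graph. Lemma 4 with unit weights gives |Δ′| ≤ A(circ(Δ′)) + 2. By Lemma 14, (2) and (7), this is at most 10Q.

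**Step 5: d(G°) ≤ M.** Write d° = d(G°) and suppose d° > M. Since (B) fails, |G°| > Qd° > 80Q. Apply Lemma 15 to G°.

By Step 4, each resulting disc Δ is smaller than G, so it satisfies (8). Put t(Δ) = d(Δ)+3. This is the defect of Δ plus the length of its boundary. Then

$$|\Delta|\le Q\min\{80,\ t(\Delta)-\varepsilon\}\le(1-\eta)\,Q\,t(\Delta).$$

Sum t(Δ) over the discs whose boundary edges all lie on long faces. The sum is at most the total defect of the other faces plus the total length of the long faces. There are at most d°/m long faces, so it is at most (1+3/m)d°.

The at most 18d°/m remaining discs have at most 80Q vertices each. The long faces have at most 2d° vertices in total. Therefore

$$|G^\circ|\le Qd^\circ\Big((1-\eta)\big(1+\tfrac3m\big)+\tfrac{1440}{m}+\tfrac2Q\Big)<Qd^\circ ,$$

a contradiction.

In particular, G° with any one face removed is itself a disc of defect at most M.

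**Step 6: G has no lobe.** Otherwise G° has a 2-cut, and so it has s ≥ 2 minimal lobes. Apply Step 3 to all of them. By (∗), each is a component of G°−S.

By claim 2, every component of G°−S has exactly two neighbours. It is therefore a lobe, so it contains one of the minimal lobes and hence equals it. Consequently

$$d^\circ=s+3|S|-6-e(G^\circ[S])\ge s+|S|-3 .$$

By claim 1,

$$|G^\circ|\le (s-1)Q+Q'+|S|\le Qd^\circ+Q'+2 .$$

So G° satisfies (B), a contradiction.

**Step 7: the 3-connected case.** Now G = G° is 3-connected and d ≤ M. Lemma 14 and (7) give q(circ(G)) ≤ (3+o(1))Q.

If d = 0, Lemma 12 gives n ≤ (3+o(1))Q/(1+ε).

If d ≥ 2, Corollary 5 gives n ≤ (9/2+o(1))Q.

If d = 1, the unique nontriangular face is a chordless quadrilateral. For each of its edges e, take the largest disc that is bounded by a triangle through e and does not contain the quadrilateral. These four discs have disjoint interiors, since containment between two of them would force a chord. So one of them has at most n/4 interior vertices. Delete those vertices and contract the corresponding edge e, which now lies in exactly one triangle. We obtain a triangulation that is a minor of G and has at least 3n/4−1 vertices. Lemma 12 gives n ≤ (4+o(1))Q/(1+ε).

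In every case, for large k,

$$n\le Q(d+3-2\varepsilon)\le (Q-1)(d+3-\varepsilon).$$

So (A) holds. This final contradiction proves Proposition 16, and with it Theorem 1. ∎

## 8. Two further consequences

**The conjecture of Cranston, Lidický, Liu and Shantanam.** The construction in [3] joins copies of a largest C_k-free triangulation at single vertices. If that triangulation has b vertices, then [3] shows that the construction has

$$\frac{(3b-6)(k-1)}{(b-1)(k-1)-2}\,n+O_k(1)\ \le\ \Big(3-\frac{3-6/(k-1)}{b}\Big)n+O_k(1)$$

edges. By (8), b ≤ (3−ε)Q. So for all large k the coefficient of n is strictly less than 3 − 1/Q, and the construction is not extremal for large n.

**A bound for every k.** Li [11], extending [13], proved the following for integers t ≥ 4. A 2-connected plane graph H with |H| ≥ t, whose inner faces have total defect less than (|H|−t+1)/(3t−7), contains a near triangulation on at least t vertices. Here a near triangulation is a disc of defect 0.

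**Proposition 17.** For all k ≥ 4 and n ≥ 2,

$$\mathrm{ex}_P(n,\theta_k)\le 3n-3-\frac{2(n-1)}{3k^\alpha}.$$

*Proof.* Take a θ_k-free near triangulation on v vertices, and join a new vertex to its boundary. Lemma 6(a) with unit weights gives a path in the near triangulation, of length at least σ(2v−3), between the ends of a boundary edge. By Lemma 13 this length is at most k−2. So 2v−3 ≤ A(k−2).

Now let G be connected, planar and θ_k-free. Since A(k−2) is odd, t = (A(k−2)+5)/2 is an integer, and t ≥ 4. By Li's theorem, every 2-connected block H of G satisfies

$$|H|-1\le t-2+(3t-7)\,d(H)\le(3t-7)(d(H)+3).$$

The bound |H|−1 ≤ (3t−7)(d(H)+3) also holds for bridges, and both sides are additive over blocks. Finally, 3t−7 ≤ 3k^α/2 by (2). ∎
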